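\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\quad\upshape (i)]}{\end{enumerate}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\epsilon{\varepsilon}
\newcommand\pair[2]{\langle #1,#2\rangle}
\newcommand\set[1]{\{#1\}}
\newcommand\lft{\mathrel{\lambda}}
\newcommand\RR{\mathbb R}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\DeclareMathOperator{\sln}{sl}
\DeclareMathOperator{\psl}{psl}

\begin{document}
\title[Planar lattices and few slopes]{Diagrams of planar lattices with few slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

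\begin{abstract}
In 1985, B.~Sands asked whether $d$ slopes suffice to draw a finite lattice whose elements have at most $d$ upper covers and at most $d$ lower covers. The answer is known to be negative. We prove that, for \emph{planar} lattices, Sands' bound is correct up to a factor of two: each of them has a straight-line diagram with at most $2d$ slopes. As far as we know, no bound depending only on $d$ was available for $d\geq 3$. As in Sands' problem, the edges of this diagram may cross. We also eliminate the crossings in two cases. First, a graded planar lattice has a planar diagram with at most $2d$ slopes, while $d$ slopes need not be enough for this. Second, a planar lattice in which no element has three upper covers has a planar diagram with any $d$ non-horizontal slopes given in advance.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{degree} of a finite lattice is the least number $d$ such that each element has at most $d$ upper covers and at most $d$ lower covers. We consider finite lattices only, and the edges of our diagrams are straight line segments. Two edges going up from the same element cannot be parallel, and neither can two edges going down. So every diagram of a lattice of degree $d$ uses at least $d$ slopes. The question of how far the truth is from this lower bound has been approached in three ways.

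First, one can ask for \emph{exactly $d$ slopes}. B.~Sands~\cite{sands} proposed that this is always possible for lattices, and J.~Czyzowicz, A.~Pelc, and I.~Rival~\cite{cpr} showed that it is not. The problem was studied further by J.~Czyzowicz~\cite{czlattice} and, for planar lattices, in \cite{czplanar}. Planar lattices of degree two are well understood: they have planar diagrams with two slopes. This also follows from a more general theorem of J.~Klawitter and T.~Mchedlidze~\cite{km}.

Second, one can permit \emph{bent edges}. Then $d$ slopes suffice for every finite ordered set, by J.~Czyzowicz, A.~Pelc, I.~Rival, and J.~Urrutia~\cite{cpru}. Crossing-free upward drawings with bends and few slopes were constructed by E.~Di Giacomo, G.~Liotta, and F.~Montecchiani~\cite{dlm} and by M.\,A.~Bekos, E.~Di Giacomo, W.~Didimo, G.~Liotta, and F.~Montecchiani~\cite{bekos}.

Third, one can keep the edges straight and ask for \emph{some bound in terms of the degree}. For undirected graphs, there is no such bound in general, see J.~Pach and D.~P\'alv\"olgyi~\cite{pp}, but there is one for planar graphs, see B.~Keszegh, J.~Pach, and D.~P\'alv\"olgyi~\cite{kpp}. The drawings of \cite{kpp} take no account of an ordering, so they do not yield diagrams. Upward drawings with three or more slopes were investigated by J.~Klawitter and J.~Zink~\cite{kz}, whose positive results concern trees and cacti. For planar lattices of degree three or more, we know of no earlier bound that is independent of the size of the lattice.

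\subsection*{Target}
Our main goal is to settle this third form of the problem for planar lattices. We prove that $2d$ slopes suffice, which is optimal up to a factor of two. Our second goal is to find such diagrams without crossings. We achieve this with $2d$ slopes for graded planar lattices, in particular for planar semimodular ones, and with exactly $d$ slopes for planar lattices whose elements have at most two upper covers. For arbitrary planar lattices, we leave the crossing-free version open.

\subsection*{Outline}
Section~\ref{sec:main} states Theorem~\ref{thm:main} and discusses its scope. Section~\ref{sec:tools} contains the facts on planar lattices that we need. The general bound is proved in Section~\ref{sec:proof}, where Lemmas~\ref{lem:zigzag} and \ref{lem:functional} are the decisive steps. Section~\ref{sec:graded} deals with graded lattices, and Section~\ref{sec:prescribed} with prescribed slopes.

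\subsection*{Method}
We color the edges red and blue so that both colors occur on each side of each cell. This gives a degenerate picture with two slopes, in which many vertices may coincide. Then we split each of the two slopes into $d$ nearby ones. The cells can still be closed up, since each side has two independent directions. The point that needs an argument is that this splitting removes \emph{all} coincidences, including those between elements that are far apart in the lattice. It does so because a monochromatic path cannot spiral.

Some ingredients are borrowed. Finding the lengths in the two directions independently is customary for orthogonal drawings; see R.~Tamassia~\cite{tamassia} and \cite{km}. Two narrow bundles of slopes were used for drawings with bends in \cite{kpp}. The sources of the coordinates in Section~\ref{sec:prescribed} are named there.

\subsection*{Prerequisites}
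Only the basic concepts of lattice theory and some linear algebra are assumed. What we take from the literature is stated where it is needed.

\section{Slope numbers of planar lattices}\label{sec:main}
By an \emph{edge} $xy$ of a lattice $L$ we mean a covering pair $x\prec y$. It is an \emph{upper edge} of $x$ and a \emph{lower edge} of $y$. A lattice is \emph{graded} if all its maximal chains have the same length.

\begin{definition}
Let $p$ be an injective map from $L$ to the plane, and represent each edge $xy$ by the segment from $p(x)$ to $p(y)$. We call $p$ a \emph{diagram} of $L$ if, for every edge $xy$,
\begin{enumeratei}
\item $p(y)$ is strictly higher than $p(x)$, and
\item the segment of $xy$ contains no point $p(w)$ with $w\notin\set{x,y}$.
\end{enumeratei}
The diagram is \emph{planar} if the segments of distinct edges meet only in common endpoints, and $L$ is \emph{planar} if it has such a diagram. The least number of slopes in a diagram of $L$ is denoted by $\sln(L)$, and the least number of slopes in a planar diagram by $\psl(L)$.
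\end{definition}

Thus $d\leq\sln(L)\leq\psl(L)$ for a planar lattice $L$ of degree $d$.

\begin{theorem}\label{thm:main}
Let $L$ be a planar lattice of degree $d\geq 1$.
\begin{enumeratei}
\item\label{main:a} We have $\sln(L)\leq 2d$.
\item\label{main:b} If $L$ is graded, then $\psl(L)\leq 2d$.
\item\label{main:c} If each element of $L$ has at most two upper covers, then for every set $S$ of $d$ non-horizontal slopes, $L$ has a planar diagram all of whose slopes belong to $S$. In particular, $\sln(L)=\psl(L)=d$.
\end{enumeratei}
\end{theorem}

Part \eqref{main:c} holds for lower covers as well, by duality. Finite semimodular lattices are graded. A planar semimodular lattice is \emph{slim} if it has no cover-preserving $M_3$ sublattice. The elements of such a lattice have at most two upper covers by G.~Gr\"atzer and E.~Knapp~\cite[Lemma 8]{gk}. Hence the theorem has the following consequence.

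\begin{corollary}
If $L$ is a planar semimodular lattice of degree $d$, then $\psl(L)\leq 2d$. If $L$ is also slim, then $\psl(L)=d$.
\end{corollary}

The next statement shows that $2d$ cannot be replaced by $d$ in part \eqref{main:b}, and that the assumption in part \eqref{main:c} cannot be dropped.

\begin{proposition}\label{prop:odd}
For every odd $d\geq 3$, there is a graded planar lattice $L$ of degree $d$ with $\psl(L)>d$.
\end{proposition}

\begin{remark}
In parts \eqref{main:a} and \eqref{main:b}, the slopes we use depend on $L$, and some angles are very small. We do not claim that the factor $2$ is best possible. The diagram constructed for part \eqref{main:a} need not be planar, and we do not know whether $\psl(L)$ is bounded by a function of $d$ for all planar lattices.
\end{remark}

\section{Tools for the proof of Theorem~\ref{thm:main}}\label{sec:tools}
From now on, $L$ is a planar lattice of degree $d\geq 1$ with a fixed planar diagram, the \emph{reference diagram}. When applied to elements, edges, or cells, ``left'' and ``right'' refer to this diagram.

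\begin{lemma}[{D.~Kelly and I.~Rival~\cite[Propositions 1.6 and 1.7]{kr}}]
There is a transitive relation $\lambda$ on $L$, read ``is on the left of'', with the following properties. If $x\lft y$, then $x$ and $y$ are incomparable. For incomparable $x$ and $y$, exactly one of $x\lft y$ and $y\lft x$ holds. On the upper covers of an element, and on its lower covers, $\lambda$ is the left-to-right order of the corresponding edges.
\end{lemma}

We record two standard consequences. First,
\begin{equation}\label{eq:forcing}
\text{if $x\leq y$ and $z$ is incomparable with both, then $x\lft z\iff y\lft z$.}
\end{equation}
Otherwise $x\lft z\lft y$ or $y\lft z\lft x$, and $x$ and $y$ would be incomparable. Second, let
\[
x\sqsubset y\iff (x<y\text{ or }x\lft y),\qquad
x\sqsubset' y\iff (x<y\text{ or }y\lft x).
\]
Both relations are strict linear orders. Indeed, they compare any two distinct elements in exactly one way, and a cycle of length three is excluded because two of its steps would belong to the same transitive relation.

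\begin{lemma}\label{lem:sides}
Let $xy$ be an edge. If $x$ has an upper cover on the left of $y$, then $x$ is the leftmost lower cover of $y$. The same holds with ``right'' in place of ``left''.
\end{lemma}

\begin{proof}
Suppose that $x\prec y'$, $y'\lft y$, $x'\prec y$, and $x'\lft x$. Then $x'\sqsubset x\sqsubset y'$, so $x'<y'$ or $x'\lft y'$. The first case gives $y=x\vee x'\leq y'$, and the second gives $x'\lft y$. Both are impossible.
\end{proof}

A lower cover of an element is a \emph{middle} one if it is neither leftmost nor rightmost, and likewise for upper covers. By Lemma~\ref{lem:sides},
\begin{equation}\label{eq:middle}
\parbox{9.5cm}{a middle lower cover has only one upper cover, and a middle upper cover has only one lower cover.}
\end{equation}

The bounded faces of the reference diagram are its \emph{cells}. As is well known, see \cite{kr} or \cite{dtt}, a cell $A$ is bounded by two covering chains with a common bottom $0_A$, a common top $1_A$, and no other common element. These are the \emph{left side} and the \emph{right side} of $A$. Since $1_A$ cannot cover $0_A$, each side has at least two edges. An edge belongs to at most one left side and to at most one right side. The following lemma is folklore.

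\begin{lemma}\label{lem:sweep}
The cells can be listed as $A_1,\dots,A_m$ so that there are maximal chains $C_0,\dots,C_m$ with the following properties: $C_0$ is the right boundary of the reference diagram, $C_m$ is its left boundary, the right side of $A_i$ is a part of $C_{i-1}$, and $C_i$ arises by replacing this part with the left side of $A_i$.
\end{lemma}

\begin{proof}
Let $C$ be a maximal chain other than the left boundary. A \emph{detour} is a covering chain between two elements of $C$ that, apart from its ends, runs strictly on the left of $C$. The left boundary contains a detour. Choose a detour $P$ that encloses, together with $C$, a polygon of least area. If an edge ran inside this polygon, we could extend it downwards and upwards until it reaches the boundary of the polygon. Adding an initial and a final piece of $P$ if necessary, we would get a detour with smaller area. So the polygon is a cell whose right side lies in $C$.

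Start with $C_0$ and repeat this step. Each step adds exactly one cell to the area on the right of the chain, and we stop only at the left boundary.
\end{proof}

Note that the edges and the inner vertices of the left side of $A_i$ do not occur in $C_0,\dots,C_{i-1}$, and that every edge occurs in some $C_i$. Thus we can define a map on $L$ by giving it on $C_0$ and extending it to the left sides of $A_1,\dots,A_m$ in turn. We call this \emph{sweeping}.

Next, we give two criteria for planarity.

\begin{lemma}\label{lem:cellwise}
Let $p$ be a map from $L$ to the plane under which every edge goes strictly upwards. Assume that, for each cell $A$ and at each height strictly between those of $p(0_A)$ and $p(1_A)$, the image of the left side of $A$ is strictly to the left of the image of its right side. Then $p$ is a planar diagram.
\end{lemma}

\begin{proof}
Describe the image of $C_i$ by its horizontal coordinate $f_i$ as a function of the height. Then $f_0\geq f_1\geq\dots\geq f_m$, and $f_i<f_{i-1}$ strictly between the heights of $p(0_{A_i})$ and $p(1_{A_i})$. Hence, apart from its two ends, the image of the left side of $A_i$ is disjoint from the images of $C_0,\dots,C_{i-1}$. The lemma follows by induction on $i$.
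\end{proof}

The \emph{inclination} of a vector with Cartesian coordinates $(h,v)$, $v>0$, is $h/v$. In any diagram, the inclinations of the upper edges of an element increase from left to right, and those of its lower edges decrease. We work with oblique coordinates
\[
\pair XY:=X\mathbf e+Y\mathbf f,
\]
where $\mathbf e$ and $\mathbf f$ point strictly upwards and $\mathbf e$ has the larger inclination. Except in Section~\ref{sec:prescribed}, we take $\mathbf e=(1,1)$ and $\mathbf f=(-1,1)$. We order the plane componentwise in these coordinates. The second criterion is also well known; compare \cite{dtt}.

\begin{lemma}\label{lem:embedding}
Every order embedding $p$ of a finite lattice into the plane is a planar diagram.
\end{lemma}

\begin{proof}
The edges go strictly upwards. If $p(w)$ is on the segment of an edge $xy$, then $x\leq w\leq y$, so $w\in\set{x,y}$. Assume that the segments of distinct edges $xy$ and $uv$ meet. Then $x,u\leq y,v$, so $x\vee u$ is a common endpoint of the two edges. If the segments had a second common point, they would overlap, and one would contain an endpoint of the other in its interior. We have just excluded this.
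\end{proof}

\section{Some lemmas and the proof of the general bound}\label{sec:proof}
Each edge will receive a label and a color, and these two data will determine its slope.

\begin{lemma}\label{lem:label}
There is a map $s$ from the edges to $\set{1,\dots,d}$ that strictly increases from left to right on the upper edges of each element, and strictly decreases from left to right on its lower edges.
\end{lemma}

\begin{proof}
If an element has $k\geq 2$ upper edges, label them $1,\dots,k-1,d$ from left to right. If it has $k\geq 2$ lower edges, label them $1,\dots,k-1,d$ from right to left. Give the label $1$ to the remaining edges.

Suppose that both of the first two rules apply to an edge $xy$. If $y$ is the leftmost upper cover of $x$, then $x$ is the rightmost lower cover of $y$ by Lemma~\ref{lem:sides}, and both rules give $1$. Otherwise $x$ is the leftmost lower cover of $y$. Then $x$ is not the rightmost one, so $y$ is the rightmost upper cover of $x$, again by Lemma~\ref{lem:sides}. Now both rules give $d$.
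\end{proof}

\begin{lemma}\label{lem:color}
The edges can be colored red and blue so that, on each side of each cell, the two lowest edges have different colors.
\end{lemma}

\begin{proof}
Form a graph whose vertices are the edges of $L$ by joining the two lowest edges of every side. The left sides contribute a matching, and so do the right sides. A union of two matchings has no odd cycle, so it is bipartite.
\end{proof}

We fix $s$ and, for the rest of this section, a coloring as above. A \emph{red component} is a connected component of the graph formed by all elements of $L$ and the red edges. Blue components are defined analogously. Let $U\subseteq\RR^L$ be the vector space of functions that are constant on each red component, and let $V$ be the corresponding space for blue. Put
\begin{align*}
\cX&=\set{X\in U: X(x)<X(y)\text{ for every blue edge }xy},\\
\cY&=\set{Y\in V: Y(x)<Y(y)\text{ for every red edge }xy}.
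\end{align*}

\begin{lemma}\label{lem:open}
$\cX$ and $\cY$ are nonempty open subsets of $U$ and $V$, respectively.
\end{lemma}

\begin{proof}
Openness is clear. We construct $X\in\cX$ by sweeping. Along $C_0$, let $X$ increase by $1$ on blue edges and by $0$ on red ones. When we arrive at $A_i$, the difference $X(1_{A_i})-X(0_{A_i})$ is positive, because the right side contains a blue edge. The left side also contains a blue edge, so we can divide this difference equally among its blue edges. The argument for $\cY$ is the same.
\end{proof}

The next two lemmas are stated for red, but they hold for blue with the same proofs. A \emph{path} has no repeated vertex, and it may traverse edges in either direction.

\begin{lemma}\label{lem:zigzag}
Every red component is a tree. Furthermore, let $z_0,\dots,z_n$ be a red path. Then either $z_i\lft z_j$ for all $i<j$ such that $z_i$ and $z_j$ are incomparable, or $z_j\lft z_i$ for all such $i<j$.
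\end{lemma}

\begin{proof}
A function $X\in\cX$ is constant on red components and strictly increases on blue edges. Therefore,
\begin{equation}\label{eq:convex}
\parbox{9.5cm}{if the two ends of a covering chain lie in the same red component, then all edges of this chain are red.}
\end{equation}
Suppose that there is a red cycle $Z$. In the reference diagram, it encloses a cell $A$. An edge of $A$ either belongs to $Z$ or runs inside $Z$. In the latter case, it extends to a covering chain with both ends on $Z$, since neither $0$ nor $1$ is strictly inside $Z$. By \eqref{eq:convex}, all edges of $A$ are red, contrary to the choice of the coloring. So the red components are trees.

If $z_i$ and $z_j$ are comparable, then a covering chain between them is red by \eqref{eq:convex}. Since paths in a tree are unique, this chain is $z_i,\dots,z_j$. Hence $z_i$ and $z_j$ are incomparable if and only if the sequence $z_i,\dots,z_j$ is not monotone. In this case, each of the pairs
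\[
(z_i,z_j),\ (z_{i-1},z_j),\ \dots,\ (z_0,z_j),\ (z_0,z_{j+1}),\ \dots,\ (z_0,z_n)
\]
is incomparable. Applying \eqref{eq:forcing} to consecutive pairs, we obtain that $z_i\lft z_j$ if and only if $z_0\lft z_n$. The last condition does not depend on $i$ and $j$.
\end{proof}

Let $e=uv$ be a red edge, and let $w\notin\set{u,v}$ belong to the red component of $e$. Since this component is a tree, there is a unique red path
\begin{equation}\label{eq:path}
z_0,z_1,\dots,z_n\quad\text{with}\quad\set{z_0,z_1}=\set{u,v}\quad\text{and}\quad z_n=w.
\end{equation}
Here $n\geq 2$. Let $s_i$ be the label of the edge between $z_{i-1}$ and $z_i$, so that $s_1=s(e)$. Define a linear functional on $\RR^L$ by
\begin{equation}\label{eq:phi}
\begin{aligned}
\Phi_{e,w}(F)&=\sum_{i=1}^n(s_i-s_1)\bigl(F(z_i)-F(z_{i-1})\bigr)\\
&=\sum_{i=1}^{n-1}(s_i-s_{i+1})F(z_i)+(s_n-s_1)F(w).
\end{aligned}
\end{equation}
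It will measure how far $w$ moves away from the line of $e$ when we split the slopes. For a blue edge $e$, we define $\Phi_{e,w}$ by the same formula, using the blue path.

\begin{lemma}\label{lem:functional}
Let $e=uv$ be red, and let $w$ be as above. If some $Y\in\cY$ satisfies $Y(u)\leq Y(w)\leq Y(v)$, then $\Phi_{e,w}$ is not identically zero on $V$.
\end{lemma}

\begin{proof}
The values of $Y$ at consecutive vertices of the path \eqref{eq:path} are distinct. Assume first that $Y(z_{n-1})>Y(w)$. Let
\[
M=\max\set{Y(z_i):1\leq i\leq n},\qquad I=\set{i:1\leq i\leq n,\ Y(z_i)=M}.
\]
Then $M>Y(w)$, so $n\notin I$. We claim that, for $i\in I$, both $z_{i-1}$ and $z_{i+1}$ are lower covers of $z_i$. This follows from the maximality of $M$, except for the vertex $z_0$ when $i=1$. But $1\in I$ gives $Y(z_1)>Y(w)\geq Y(u)$, so $z_1=v$ and $z_0=u\prec z_1$. The claim follows.

In particular, $z_{i-1}$ and $z_{i+1}$ are incomparable for $i\in I$. By Lemma~\ref{lem:zigzag}, either $z_{i-1}\lft z_{i+1}$ for all $i\in I$, or $z_{i+1}\lft z_{i-1}$ for all $i\in I$. By Lemma~\ref{lem:label}, the numbers $s_i-s_{i+1}$, $i\in I$, are therefore all positive or all negative. Let $F$ be the characteristic function of $\set{x\in L:Y(x)=M}$. Then $F\in V$, and \eqref{eq:phi} yields
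\[
\Phi_{e,w}(F)=\sum_{i\in I}(s_i-s_{i+1})\neq 0.
\]
If $Y(z_{n-1})<Y(w)$, then the dual argument applies: take the minimum instead of the maximum, use $Y(w)\leq Y(v)$, and work with upper covers.
\end{proof}

Now we specify the slopes. For $\epsilon\geq 0$ and $j\in\set{1,\dots,d+1}$, let
\begin{equation}\label{eq:directions}
\delta_\epsilon(\text{red},j)=\pair{\epsilon j}{1},\qquad
\delta_\epsilon(\text{blue},j)=\pair{1}{\epsilon(d+1-j)}.
\end{equation}
The value $j=d+1$ is needed only for auxiliary segments in Section~\ref{sec:graded}. All these vectors point strictly upwards. For an edge $e$, we write $\delta_\epsilon(e)$ for the vector given by the color and the label of $e$. There are at most $2d$ such vectors.

\begin{lemma}\label{lem:perturb}
Let $X\in\cX$, $Y\in\cY$, and $p_0(x)=\pair{X(x)}{Y(x)}$ for $x\in L$. For all sufficiently small $\epsilon>0$, there are maps $p_\epsilon$ from $L$ to the plane such that $p_\epsilon\to p_0$ as $\epsilon\to0$ and, for every edge $e=xy$, the vector $p_\epsilon(y)-p_\epsilon(x)$ is a positive multiple of $\delta_\epsilon(e)$.
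\end{lemma}

\begin{proof}
For each edge $e=xy$, we have $p_0(y)-p_0(x)=\ell(e)\delta_0(e)$ with some $\ell(e)>0$. We define $p_\epsilon$ by sweeping. Put $p_\epsilon(0)=p_0(0)$, and use the vectors $\ell(e)\delta_\epsilon(e)$ along $C_0$. Assume that $p_\epsilon$ is defined on $C_{i-1}$ and tends to $p_0$ there. Let $e_1,\dots,e_k$ be the edges of the left side of $A_i$, from bottom to top, and consider the equation
\[
\xi\,\delta_\epsilon(e_1)+\eta\,\delta_\epsilon(e_2)
=p_\epsilon(1_{A_i})-p_\epsilon(0_{A_i})-\sum_{j=3}^k\ell(e_j)\delta_\epsilon(e_j).
\]
Since $e_1$ and $e_2$ have different colors, $\delta_0(e_1)$ and $\delta_0(e_2)$ form a basis of the plane. For $\epsilon=0$, the solution is $\xi=\ell(e_1)$, $\eta=\ell(e_2)$. Hence, for small $\epsilon$, there is a unique solution, it tends to $(\ell(e_1),\ell(e_2))$, and so it is positive. We draw the left side of $A_i$ with the vectors $\xi\delta_\epsilon(e_1)$, $\eta\delta_\epsilon(e_2)$, and $\ell(e_j)\delta_\epsilon(e_j)$ for $j\geq3$. This extends $p_\epsilon$ to $C_i$ as required.
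\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main:a}]
Finitely many proper subspaces cannot cover a nonempty open subset of a real vector space. So Lemma~\ref{lem:open} allows us to choose $X\in\cX$ and $Y\in\cY$ such that
\begin{enumerate}[\quad\upshape(a)]
\item $X$ takes distinct values on distinct red components, and $Y$ takes distinct values on distinct blue components;
\item for red $e$, we have $\Phi_{e,w}(Y)\neq0$ unless $\Phi_{e,w}$ vanishes on all of $V$;
\item for blue $e$, we have $\Phi_{e,w}(X)\neq0$ unless $\Phi_{e,w}$ vanishes on all of $U$.
\end{enumerate}
Take $p_\epsilon=\pair{X_\epsilon}{Y_\epsilon}$ from Lemma~\ref{lem:perturb}. Its edges go strictly upwards, and they have at most $2d$ slopes. We claim that, for every edge $e=uv$ and every $w\notin\set{u,v}$,
\begin{equation}\label{eq:off}
p_\epsilon(w)\text{ is not on the segment of $e$ if $\epsilon>0$ is small enough.}
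\end{equation}
If $p_0(w)$ is not on the closed segment from $p_0(u)$ to $p_0(v)$, then \eqref{eq:off} follows from $p_\epsilon\to p_0$. So assume that it is on this segment.

Let $e$ be red. Then $X(w)=X(u)$ and $Y(u)\leq Y(w)\leq Y(v)$. By (a), $w$ lies in the red component of $e$. By Lemma~\ref{lem:functional} and (b), $\Phi_{e,w}(Y)\neq0$. Along the path \eqref{eq:path}, we have
\[
X_\epsilon(z_i)-X_\epsilon(z_{i-1})=\epsilon s_i\bigl(Y_\epsilon(z_i)-Y_\epsilon(z_{i-1})\bigr),
\]
whether the step goes up or down. Summing over $i$, we obtain
\[
X_\epsilon(w)-X_\epsilon(z_0)-\epsilon s_1\bigl(Y_\epsilon(w)-Y_\epsilon(z_0)\bigr)=\epsilon\,\Phi_{e,w}(Y_\epsilon).
\]
The left-hand side is zero exactly when $p_\epsilon(w)$ is on the line through $p_\epsilon(u)$ and $p_\epsilon(v)$. The right-hand side is nonzero for small $\epsilon>0$, because $\Phi_{e,w}(Y_\epsilon)\to\Phi_{e,w}(Y)$. This proves \eqref{eq:off} for red edges.

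If $e$ is blue, then (a), the blue version of Lemma~\ref{lem:functional}, and (c) give $\Phi_{e,w}(X)\neq0$. Now \eqref{eq:off} follows in the same way from
\[
Y_\epsilon(w)-Y_\epsilon(z_0)-\epsilon(d+1-s_1)\bigl(X_\epsilon(w)-X_\epsilon(z_0)\bigr)=-\epsilon\,\Phi_{e,w}(X_\epsilon).
\]

Fix $\epsilon>0$ so small that \eqref{eq:off} holds for all the finitely many pairs $e$, $w$. It remains to see that $p_\epsilon$ is injective. The two ends of an edge have distinct images. If $u\neq w$ are not joined by an edge, apply \eqref{eq:off} to $w$ and any edge at $u$. Thus $p_\epsilon$ is a diagram of $L$.
\end{proof}

\section{Planar diagrams of graded lattices}\label{sec:graded}
\subsection{Drawing along a zigzag}
For a graded lattice, we can color the edges by the parity of their level. The degenerate picture is then a single zigzag line, and we can open it up without creating crossings. We need an elementary fact about quadrangles, which need not be convex.

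\begin{lemma}\label{lem:quad}
Let $BPT$ and $BQT$ be broken lines, each consisting of two segments that go strictly upwards. Assume that the inclination of $BP$ is smaller than that of $BQ$, and the inclination of $PT$ is larger than that of $QT$. Then $BPT$ is strictly to the left of $BQT$ at every height strictly between those of $B$ and $T$.
\end{lemma}

\begin{proof}
Subtract the horizontal coordinate of $BPT$ from that of $BQT$. The resulting function of the height vanishes at the heights of $B$ and $T$, and it is linear apart from possible breaks at the heights of $P$ and $Q$. It strictly increases on its first piece and strictly decreases on its last piece. So it is positive at the heights of $P$ and $Q$, and hence on the whole open interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main:b}]
Let $r(x)$ be the length of the interval $[0,x]$, and put
\[
p_0(x)=\pair{\lfloor r(x)/2\rfloor}{\lceil r(x)/2\rceil}.
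\]
If $r(y)=r(x)+1$, call the pair $xy$ red for even $r(x)$ and blue for odd $r(x)$, whether or not it is an edge. Then $p_0(y)-p_0(x)$ is $\pair01$ for red pairs and $\pair10$ for blue ones. We use the labels from Lemma~\ref{lem:label} and the vectors \eqref{eq:directions}. Observe that
\begin{equation}\label{eq:incl}
\parbox{9.5cm}{for $\epsilon>0$ and a fixed color, the inclination of the vector in \eqref{eq:directions} strictly increases with the label.}
\end{equation}

We construct maps $p_\epsilon\to p_0$ by sweeping. Put $p_\epsilon(0)=p_0(0)$, and use the vectors $\delta_\epsilon(e)$ along $C_0$. Let $A$ be the next cell. Since $L$ is graded, its left side $a_0\prec\dots\prec a_k$ and its right side $b_0\prec\dots\prec b_k$ have the same length $k\geq2$. Here $a_0=b_0$ and $a_k=b_k$. Give the label $d+1$ to the auxiliary pairs $a_jb_{j+1}$ with $1\leq j\leq k-2$. The pairs $a_0b_1$ and $a_{k-1}b_k$ are edges, so they already have labels. For $1\leq j\leq k-1$, we have
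\begin{equation}\label{eq:labels}
s(a_{j-1}a_j)<s(a_{j-1}b_j)\quad\text{and}\quad s(a_jb_{j+1})>s(b_jb_{j+1}).
\end{equation}
Indeed, the first inequality for $j=1$ and the second for $j=k-1$ hold by Lemma~\ref{lem:label}, and in all other cases the larger label is $d+1$.

Define $p_\epsilon(a_1),\dots,p_\epsilon(a_{k-1})$ in this order, as follows. Solve
\[
\xi\,\delta_\epsilon(a_{j-1}a_j)+\eta\,\delta_\epsilon(a_jb_{j+1})=p_\epsilon(b_{j+1})-p_\epsilon(a_{j-1}),
\]
and put $p_\epsilon(a_j)=p_\epsilon(a_{j-1})+\xi\,\delta_\epsilon(a_{j-1}a_j)$. The two pairs on the left have different colors, and the right-hand side tends to $\pair11$. So, for small $\epsilon$, the solution exists and $\xi,\eta\to1$. In particular, $\xi$ and $\eta$ are positive, and $p_\epsilon(a_j)\to p_0(a_j)$. Every edge $e$ of the left side of $A$, including the last one, is now a positive multiple of $\delta_\epsilon(e)$.

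After all cells have been treated, fix a sufficiently small $\epsilon>0$. The edges go strictly upwards, and they have at most $2d$ slopes. To check planarity, consider a cell $A$ as above. For $0\leq j\leq k-1$, let $\Gamma_j$ be the broken line through the images of
\[
a_0,\dots,a_j,b_{j+1},\dots,b_k.
\]
Then $\Gamma_0$ and $\Gamma_{k-1}$ are the images of the right and the left side of $A$, respectively. For $j\geq 1$, it follows from \eqref{eq:incl}, \eqref{eq:labels}, and Lemma~\ref{lem:quad} that $\Gamma_j$ is strictly to the left of $\Gamma_{j-1}$ on the open interval between the heights of $p_\epsilon(a_{j-1})$ and $p_\epsilon(b_{j+1})$. Elsewhere the two lines coincide. These $k-1$ open intervals cover all heights strictly between those of $p_\epsilon(a_0)$ and $p_\epsilon(b_k)$. Hence Lemma~\ref{lem:cellwise} applies, and $p_\epsilon$ is a planar diagram.
\end{proof}

\subsection{A lattice that needs an extra slope}

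\begin{proof}[Proof of Proposition~\ref{prop:odd}]
Write $ij$ for $\pair ij$, and let
\[
K=\set{ij:0\leq i,j\leq4,\ i,j\in\mathbb Z}\setminus\set{23,24,32,42}.
\]
This set has a largest element and is closed under componentwise minima, so it is a lattice. It is planar by Lemma~\ref{lem:embedding}. It is graded, the rank of $ij$ being $i+j-1$ if $i,j\geq3$ and $i+j$ otherwise. Ten of its cells are rectangles that form a ring around the square with corners $11$, $31$, $33$, $13$. Their bottoms, in cyclic order, are
\[
00,\ 10,\ 20,\ 30,\ 31,\ 33,\ 13,\ 03,\ 02,\ 01,
\]
and consecutive rectangles share an edge. Insert $d-2$ doubly irreducible elements into each of these ten cells, turning it into an interval of length two with $d$ atoms. We obtain a graded planar lattice $L$ of degree $d$.

Suppose that $L$ has a planar diagram with $d$ slopes, and take it as the reference diagram. Let $[b,t]$ be one of the ten intervals. Each slope occurs exactly once among the $d$ edges going up from $b$, and exactly once among the $d$ edges arriving at $t$. Let $\gamma$ be the inclination of the vector from $b$ to $t$. For an atom $a$ of $[b,t]$, the inclination of $ba$ is below $\gamma$ if and only if that of $at$ is above $\gamma$. So equally many of the $d$ inclinations lie on each side of $\gamma$. Since $d$ is odd, $\gamma$ is their median. The leftmost and the rightmost atom use the two extreme inclinations, in opposite orders. Therefore, together with $b$ and $t$, they form a parallelogram whose sides and whose diagonal $bt$ have directions independent of the interval. In particular, either side vector of this parallelogram determines the other.

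By \eqref{eq:middle}, the other atoms of $[b,t]$ are doubly irreducible in $L$. Among the atoms that come from $K$, only $40$ and $04$ are doubly irreducible, and automorphisms of $L$ permute each of them with the new atoms of its interval. So we can assume that the ten parallelograms are the images of the ten rectangles. Since consecutive ones share an edge, there are two non-parallel vectors $\mathbf u$ and $\mathbf v$ such that every edge of these rectangles is drawn as $\mathbf u$ if it increases the first coordinate in $K$, and as $\mathbf v$ otherwise. Comparing the chains
\[
11\prec21\prec31\prec33\qquad\text{and}\qquad11\prec12\prec13\prec33,
\]
we get $2\mathbf u+\mathbf v=\mathbf u+2\mathbf v$. Thus $\mathbf u=\mathbf v$, a contradiction.
\end{proof}

\section{Diagrams with prescribed slopes}\label{sec:prescribed}
The diagrams of this section are weighted versions of the dominance drawings of G.~Di Battista, R.~Tamassia, and I.\,G.~Tollis~\cite{dtt}. For slim rectangular lattices, G.~Cz\'edli~\cite[Sections 5 and 6]{czedli} introduced diagrams whose two coordinates are sums of freely chosen positive weights, and he showed that only the edges going up from middle lower covers differ from the two normal slopes. We use this kind of freedom, without semimodularity, to give the exceptional edges prescribed slopes.

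\begin{lemma}\label{lem:between}
Let $xy$ be an edge, and let $x\sqsubset z\sqsubset y$. Then either $x$ has an upper cover on the left of $y$, or $z<y$ and $y$ has a lower cover on the right of $x$. The same holds for $\sqsubset'$ with left and right interchanged.
\end{lemma}

\begin{proof}
Neither $x<z<y$ nor $x\lft z\lft y$ is possible. If $x<z\lft y$, choose $y'$ with $x\prec y'\leq z$. Then $y'\neq y$, and $y'\lft y$ by \eqref{eq:forcing}. If $x\lft z<y$, choose $x'$ with $z\leq x'\prec y$. Then $x'\neq x$, and $x\lft x'$ by \eqref{eq:forcing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{main:c}]
If $d=1$, then $L$ is a chain and the statement is trivial. Let $d\geq2$. Choose $\mathbf e$ and $\mathbf f$ along the members of $S$ with the largest and the smallest inclination, respectively. Then $S$ consists of the slopes of vectors $\pair{\alpha_j}{1-\alpha_j}$, where $0=\alpha_1<\dots<\alpha_d=1$.

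We are going to assign weights $a_x,b_x\geq0$ to each $x\in L\setminus\set1$ and put
\[
X(y)=\sum_{x\sqsubset y}a_x,\qquad Y(y)=\sum_{x\sqsubset' y}b_x,\qquad p(y)=\pair{X(y)}{Y(y)}.
\]
If $x$ has only one upper cover, we denote this cover by $x^*$. By the assumption on $L$, each $x\neq1$ falls under exactly one of the following cases.
\begin{enumerate}[\quad\upshape(A)]
\item If $x$ has two upper covers, let $a_x=b_x=0$.
\item If $x$ is the rightmost (possibly the only) lower cover of $x^*$, let $a_x=0$ and $b_x=1$.
\item If $x$ is the leftmost but not the only lower cover of $x^*$, let $a_x=1$ and $b_x=0$.
\item If $x$ is a middle lower cover of $x^*$, let $a_x$ and $b_x$ be positive numbers, to be specified later.
\end{enumerate}
In case (A), let $y$ be the left and $y'$ the right upper cover of $x$. By Lemmas~\ref{lem:sides} and \ref{lem:between}, $y$ is the immediate successor of $x$ in $\sqsubset$, and $y'$ is its immediate successor in $\sqsubset'$. By Lemma~\ref{lem:between}, $x^*$ is the immediate successor of $x$ in $\sqsubset$ in case (B), and in $\sqsubset'$ in case (C). Consequently,
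\begin{equation}\label{eq:normal}
\text{in cases (A)--(C), $X$ or $Y$ is constant on each upper edge of $x$.}
\end{equation}
We also see that $a_x=0$ only if $x$ is covered by its immediate successor in $\sqsubset$, and similarly for $b_x$ and $\sqsubset'$.

First, we show that $p$ is an order embedding for every choice of the weights in (D). Let $x\lft y$. Then $x\sqsubset y$, so $X(x)\leq X(y)$. Equality would produce a covering chain from $x$ to $y$, by the last observation. Hence $X(x)<X(y)$ and, symmetrically, $Y(x)>Y(y)$. So incomparable elements have incomparable images. Clearly, $x\leq y$ implies $p(x)\leq p(y)$. Finally, the two ends of an edge have distinct images. In cases (B)--(D), this follows from $a_x+b_x>0$. In case (A), $y\lft y'$ gives $Y(y)>Y(y')\geq Y(x)$ and $X(y')>X(y)\geq X(x)$. Thus $p$ is an order embedding, and it is a planar diagram by Lemma~\ref{lem:embedding}.

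By \eqref{eq:normal}, it remains to choose the weights in (D) so that the slopes of the corresponding edges $xx^*$ belong to $S$. We go through the elements $t$ with at least three lower covers in $\sqsubset$-increasing order. Let $w_1,\dots,w_k$ be the lower covers of $t$ from left to right, where $3\leq k\leq d$. By \eqref{eq:middle}, the elements $w_2,\dots,w_{k-1}$ fall under (D), and we choose their weights at this step.

Let $1<i<k$. The difference $X(t)-X(w_i)$ is the sum of $a_{w_i}$ and all $a_z$ with $w_i\sqsubset z\sqsubset t$. By Lemma~\ref{lem:between}, each such $z$ is below $t$. If $z$ falls under (D), then $z^*\leq t$. So either $z\in\set{w_{i+1},\dots,w_{k-1}}$, or the weights of $z$ have already been fixed. The same reasoning applies to $Y$. Therefore,
\begin{align*}
X(t)-X(w_i)&=P_i+a_{w_i}+\dots+a_{w_{k-1}},\\
Y(t)-Y(w_i)&=Q_i+b_{w_2}+\dots+b_{w_i},
\end{align*}
where the numbers $P_i$ and $Q_i$ are already determined. Put $\beta_i=\alpha_{k+1-i}$, so that $1>\beta_2>\dots>\beta_{k-1}>0$. For a real number $N$, let
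\begin{align*}
a_{w_{k-1}}&=N\beta_{k-1}-P_{k-1},\\
a_{w_i}&=N(\beta_i-\beta_{i+1})-P_i+P_{i+1}&&(2\leq i\leq k-2),\\
b_{w_2}&=N(1-\beta_2)-Q_2,\\
b_{w_i}&=N(\beta_{i-1}-\beta_i)-Q_i+Q_{i-1}&&(3\leq i\leq k-1).
\end{align*}
We choose $N$ so large that all these weights are positive. The sums telescope, and we obtain
\[
p(t)-p(w_i)=N\pair{\beta_i}{1-\beta_i}\qquad(1<i<k).
\]
So the edges $w_it$ have slopes in $S$. Later steps do not affect these vectors, since every weight occurring in them is now fixed. After the last step, all slopes of the planar diagram $p$ belong to $S$.
\end{proof}

\end{document}
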